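\documentclass[times]{elsarticle}

\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eop}{\hspace*{\fill}$\Box$}
\newproof{pf}{Proof}
\newenvironment{proof}{\begin{pf}}{\eop\end{pf}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Separator-Based Embedding Theorem
 for Multidimensional Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph with $N$ nodes, maximum node degree $\Delta$, and a
recursive node-separator of size $O(n^\alpha)$, where $0\leq\alpha<1$.
A theorem of Matsubayashi states that $G$ embeds into every grid of fixed
dimension $d\geq 2$ and constant aspect ratio that has at least $N$ nodes,
with a dilation of $O(dN^{1/d})$ and an edge-congestion of
$O(\Delta)$, $O(\Delta\log N)$, or $O(\Delta N^{\alpha-1+\frac1d})$,
according as $d$ is greater than, equal to, or less than $1/(1-\alpha)$.
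We give a short, self-contained proof of this theorem from two elementary
lemmas.
The first divides a set of guest nodes into parts of exactly prescribed sizes
by cutting a cyclic order in two places.
The second passes wires from a subgrid to a smaller one by sorting them and
dealing them out in turn.
No permutation routing and no separate base embedding are needed.
\end{abstract}

\end{frontmatter}

\section{Introduction}
To \emph{embed} a guest graph into a host graph is to place the guest nodes on
distinct host nodes and to draw each guest edge as a path of the host.
The length of the longest path is the \emph{dilation}, and the largest number
of paths sharing a host edge is the \emph{edge-congestion}.
Grids are natural hosts, since they model both the wiring area of a VLSI chip
and the network of a parallel computer.
In the second setting one would like to leave no processor unused, so the grid
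may have exactly as many nodes as the guest.
This paper concerns the edge-congestion that can then be guaranteed for guests
with small separators.

\subsection*{Previous Results}
Separator-based layouts in two dimensions go back to Leiserson~\cite{Le83} and
Valiant~\cite{Va81}.
For degree at most $4$ and edge-separators of size $O(n^\alpha)$, an area of
$O(N)$, $O(N\log^2N)$, or $O(N^{2\alpha})$ suffices when $\alpha<1/2$,
$\alpha=1/2$, or $\alpha>1/2$, respectively.
Bhatt and Leighton~\cite{BL84} developed these ideas into a general framework
based on balanced decomposition trees.
All these layouts keep the edge-congestion at $1$ and let the grid grow.
For an $N$-node grid of fixed dimension $d$, the flow methods of Leighton and
Rao~\cite{LR99} give an edge-congestion of $O(N^{1/d}\log N)$ for every guest
of bounded degree.

Matsubayashi~\cite{Ma15} combined the two settings in the following theorem.

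\begin{theorem}[{\cite[Theorem~2]{Ma15}}]
\label{th:Main}
Fix $d\geq 2$ and $0\leq\alpha<1$.
Let $G$ have $N$ nodes, maximum node degree $\Delta$, and a node-separator of
size $O(n^\alpha)$.
Let $M$ be a $d$-dimensional grid of constant aspect ratio with at least $N$
nodes.
Then $G$ has an embedding into $M$ whose dilation is $O(dN^{1/d})$ and whose
edge-congestion is
\[
\begin{cases}
O(\Delta) & \text{if } d>1/(1-\alpha),\\
O(\Delta\log N) & \text{if } d=1/(1-\alpha),\\
O(\Delta N^{\alpha-1+\frac1d}) & \text{if } d<1/(1-\alpha).
\end{cases}
\]
\end{theorem}

As noted in~\cite{Ma15}, this gives an edge-congestion of $O(\Delta)$ for
graphs of fixed treewidth when $d\geq2$.
By the separator theorem of~\cite{AST90}, it gives the same bound for graphs
excluding a fixed minor when $d\geq 3$.
The original proof, which is the only one we know of, takes fourteen lemmas.
It first builds a decomposition tree of the guest with bounded
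\emph{expansion}, that is, with few edges leaving each part.
It then fits the host to this tree using overlapping subgrids, and joins the
parts by variants of the permutation routing of Baumslag and
Annexstein~\cite{BA91}.
Small subgrids are handled by a separate base embedding.

\subsection*{Contributions and Technical Overview}
We prove Theorem~\ref{th:Main} in full, using no outside result.
The guest and the host are still divided together, but the proof becomes short
through two changes.

First, we fit the guest to the host.
The grid is halved repeatedly into disjoint boxes, down to single nodes, and
Lemma~\ref{lm:Split} divides the guest into parts of exactly the sizes of these
boxes while bounding the expansion.
Hence there are no overlaps and no base embedding.
The quantity that we balance is the number of ends of edges that have already
been cut.\footnote{%
The proof of Lemma~1 in the arXiv version of~\cite{Ma15} balances the separator
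nodes instead, and uses that each edge leaving a part meets a separator node of
that part.
This can fail: when a star is split at its center, one part receives no
separator node.
Counting ends of edges avoids the problem.}

Second, we route from the top of the recursion downward.
The two halves of a guest edge start at a common point, so they never have to
be brought together.
A wire entering a smaller box has no prescribed target there; it is enough that
the wires arrive evenly spread.
Lemma~\ref{lm:Sort} achieves this with one sort, which replaces all the
permutation routing.

The ingredients have clear precedents.
From~\cite{Ma15} we take the aim of bounding expansion, the spreading of wires
over a diagonal hyperplane, and the use of the residue classes
$2^{w-1}\bmod 2^w$ to keep different levels of the recursion apart.
Cutting a string of nodes twice to balance two quantities is the ``pearls''
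argument of Bhatt and Leiserson~\cite{BLs84} and of Bhatt and
Leighton~\cite{BL84}.
Controlling size and boundary together under recursive separation is familiar
from $r$-divisions~\cite{Fr87,KMS13}; see also~\cite{St06,MP26}.
Sorting packets before routing them one dimension at a time is a classical
device on meshes~\cite{Ku88}, and the count in Lemma~\ref{lm:Sort} is akin to
that for concentration by rank~\cite{NS81,Le92}.
Our contribution is the way these ideas are combined.

\section{Preliminaries}
\label{sc:Preliminaries}
The \emph{$\ell_1\times\cdots\times\ell_d$-grid} has the node set
$\prod_{i=1}^d\{1,\ldots,\ell_i\}$, and two nodes are adjacent if they differ
by $1$ in one coordinate and agree in the others.
A \emph{box} $B$ is a product of $d$ intervals of coordinate values, and $|B|$
is its number of nodes.
Its \emph{side lengths} are the cardinalities of the intervals, and its
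\emph{aspect ratio} is the largest side length divided by the smallest.

The \emph{dimension-order path} from a node $p$ to a node $q$ consists of $d$
straight, possibly empty, segments.
The $i$th segment changes coordinate $i$ from $p_i$ to $q_i$ along the line
\begin{equation}
\label{eq:Line}
(q_1,\ldots,q_{i-1},\ast,p_{i+1},\ldots,p_d).
\end{equation}
This path stays inside every box containing $p$ and $q$.

Let $1/2\leq\beta<1$.
An $n$-node graph has a (recursive) \emph{$\beta$-node-separator of size
$s(n)$} if $n\leq1$, or if the following holds.
After deleting a set of at most $s(n)$ nodes, called its \emph{separator}, the
remaining nodes can be divided into two sets of at most $\beta n$ nodes each,
with no edge between them, such that both induced subgraphs again have a
$\beta$-node-separator of size $s(\cdot)$.

From now on, $G$ has a $\beta$-node-separator of size $Cn^\alpha$, and $M$ has
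aspect ratio at most $\mu$, where $\mu\geq3$.
Constants hidden by $O(\cdot)$ and $\Theta(\cdot)$ depend only on
$\alpha,\beta,C,\mu$, and $d$.
We assume $N\geq2$ and $\Delta\geq1$.
We also assume $\alpha>0$, because $\alpha=0$ can be replaced by $\alpha=1/4$
without leaving the first case of Theorem~\ref{th:Main}.

\section{Partitions with Bounded Expansion}
\label{sc:Partition}
Fix one recursive separation of $G$, and call the non-empty node sets occurring
in it \emph{pieces}.
Thus $V(G)$ is a piece, any two pieces are nested or disjoint, and a piece
properly contained in a piece $P$ has at most $\beta|P|$ nodes.
Order the nodes by listing the separator first and then, recursively, one side
followed by the other.
Every piece is an interval of this order.
We allow $G$ to be padded with isolated \emph{dummy nodes}, which come last in
the order and belong to no piece.

The \emph{home} of an edge is the smallest piece containing both of its ends.
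An edge with home $P$ has an end in the separator of $P$, so at most
$C\Delta|P|^\alpha$ edges have home $P$.
The pieces containing a given node form a chain.
Hence, for every node $v$ and every $n$,
\begin{equation}
\label{eq:Chain}
\#\{\text{edges whose home contains $v$ and has at most $n$ nodes}\}
\leq\sum_{t\geq0}C\Delta(\beta^tn)^\alpha
=\frac{C\Delta n^\alpha}{1-\beta^\alpha}.
\end{equation}

For a node set $U$, let $\partial U$ be the set of edges that have an end in
$U$ and whose home is not contained in $U$.
It includes every edge leaving $U$, and possibly some edges inside $U$.
Let $x(U)$ be the number of pairs $(v,e)$ such that $e\in\partial U$ and
$v\in U$ is an end of $e$.
Then $|\partial U|\leq x(U)$.
We call $U$ \emph{light} if $x(U)\leq K\Delta|U|^\alpha$, where
\[
K:=\frac{3K_0}{1-(2/3)^{1-\alpha}}
\quad\text{and}\quad
K_0:=1+\frac{4C}{1-\beta^\alpha}.
\]
The set of all nodes is light, since it contains every home.

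\begin{lemma}
\label{lm:Split}
Let $U$ be a light set of $n$ nodes, and let $n_1,n_2\geq n/3$ be positive
integers with $n_1+n_2=n$.
Then $U$ can be partitioned into light sets $U_1$ and $U_2$ with $|U_j|=n_j$
for $j=1,2$.
\end{lemma}
\begin{proof}
Give each $v\in U$ a weight equal to the number of edges of $\partial U$
incident to $v$.
The weights lie between $0$ and $\Delta$ and add up to $x(U)$.
Close the order on $U$ into a cycle, and put $\theta_j:=n_j/n$.
The $n$ arcs of $n_1$ consecutive nodes have average weight $\theta_1x(U)$, and
shifting an arc by one position changes its weight by at most $\Delta$.
So some arc $U_1$ has weight within $\Delta$ of $\theta_1x(U)$.
Its complement $U_2$ then has weight within $\Delta$ of $\theta_2x(U)$.

The edges of $\partial U$ contribute exactly the weight of $U_j$ to $x(U_j)$.
Any other edge of $\partial U_j$ has a home $P\subseteq U$ that meets both
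$U_1$ and $U_2$.
Being an interval, $P$ contains the first or the last node of the arc $U_1$.
By (\ref{eq:Chain}), there are at most $2C\Delta n^\alpha/(1-\beta^\alpha)$
such edges, and each contributes at most $2$ to $x(U_j)$.
Since $1/3\leq\theta_j\leq2/3$, we obtain
\[
\begin{split}
x(U_j)&\leq\theta_jx(U)+K_0\Delta n^\alpha
 \leq\bigl(\theta_j^{1-\alpha}K+\theta_j^{-\alpha}K_0\bigr)\Delta n_j^\alpha\\
 &\leq\bigl((2/3)^{1-\alpha}K+3K_0\bigr)\Delta n_j^\alpha
 =K\Delta n_j^\alpha.
\end{split}
\]
\end{proof}

\section{Embedding Algorithm}
\label{sc:Embedding}
We first show how to move wires from one box to another.
Repeating this move along a hierarchy of boxes will prove
Theorem~\ref{th:Main}.

\subsection{Routing by Sorting}
A \emph{channel of order $m$} in a box is a choice, in each dimension, of $m$
coordinate values of the box, labeled $0,\ldots,m-1$.
For an integer $r\geq0$, let $r_i:=\lfloor r/m^{i-1}\rfloor\bmod m$ be its
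$i$th lowest digit in base $m$.
\emph{Port $r$} of the channel is the node whose $d$ coordinates have the
labels
\[
(r_1,r_2,\ldots,r_{d-1},r_1).
\]
Ports with different numbers may be the same node.

\begin{lemma}
\label{lm:Sort}
Consider two channels, of orders $m$ and $m'$, and a positive integer $L$.
Suppose that $y$ items have distinct numbers in $\{0,\ldots,Lm^{d-1}-1\}$.
Then the items can be renumbered $0,\ldots,y-1$ with the following property.
If each item is sent by the dimension-order path from the port of its old
number in the first channel to the port of its new number in the second, then
the edge-congestion is at most $\lceil L\max\{1,m/m'\}^{d-1}\rceil$.
\end{lemma}
\begin{proof}
Sort the items lexicographically by $(p_d,p_{d-1},\ldots,p_1)$, where $p$ is
the old port, and renumber them in this order.
Fix a line in dimension $i$, and consider the items whose $i$th segment lies on
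it.
By (\ref{eq:Line}), the line prescribes $p_{i+1},\ldots,p_d$ for the old port
and $q_1,\ldots,q_{i-1}$ for the new port $q$.

The values $p_{i+1},\ldots,p_d$ determine $d-i$ of the $d-1$ lowest digits of
the old number, namely $r_{i+1},\ldots,r_{d-1}$ and $r_1$ if $i<d$, and none if
$i=d$.
So at most $Lm^{i-1}$ items have these values.
Because of the sorting, their new numbers are consecutive.
The values $q_1,\ldots,q_{i-1}$ determine the new number modulo $(m')^{i-1}$.
Therefore, at most $\lceil L(m/m')^{i-1}\rceil$ items use the line.
\end{proof}

\subsection{Separator-Based Embedding}
The algorithm has four steps.
The first two place the nodes, and the last two route the edges.

\subsubsection*{Step 1---Boxes}
Shorten a longest side of $M$ by one, as long as at least $N$ nodes remain.
Afterwards $N\leq|M|<2N$.
Pad $G$ with dummy nodes so that it has $|M|$ nodes.

Next, build a binary tree of boxes with root $M$.
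A box $B$ with $|B|\geq2$ is divided into two disjoint \emph{children} by
splitting a longest side, of length $\ell$, into lengths $\lfloor\ell/2\rfloor$
and $\lceil\ell/2\rceil$.
Each child has between $|B|/3$ and $2|B|/3$ nodes, and the leaves are the
single nodes of $M$.
Below, ``box'' means a box of this tree.

Both operations replace a longest side length $\ell$ by a length in
$[\ell/3,\ell]$.
As $\mu\geq3$, all side lengths then still lie in $[\ell/\mu,\ell]$, so the
aspect ratio never exceeds $\mu$.
Thus every side of a box $B$ has length $\Theta(|B|^{1/d})$.

\subsubsection*{Step 2---Placement}
Let $U_M$ be the set of all nodes of the padded guest.
Going down the tree, apply Lemma~\ref{lm:Split} to assign to each box $B$ a
light set $U_B$ with $|U_B|=|B|$, so that the sets of the children of $B$
partition $U_B$.
The leaves define a bijection $\phi$ from the guest nodes to the nodes of $M$,
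with $\phi(U_B)=B$ for every box $B$.

\subsubsection*{Step 3---Channels}
Every positive integer is said to have \emph{class $0$}.
For $w\geq1$, it also has \emph{class $w$} if it is congruent to $2^{w-1}$
modulo $2^w$.
Thus each positive integer has exactly two classes, and any $2^w$ consecutive
positive integers include one of class $w$.
Put
\[
\epsilon:=\max\left\{0,\,1-\frac{\alpha d}{d-1}\right\}
\quad\text{and}\quad
\gamma:=\max\left\{0,\,\alpha-1+\frac1d\right\}.
\]
Then $0\leq\epsilon<1$ and $\alpha-(1-\epsilon)(1-\frac1d)=\gamma$.
Moreover, $\epsilon>0$ exactly when $d>1/(1-\alpha)$, and $\gamma>0$ exactly
when $d<1/(1-\alpha)$.

For a box $B$ with shortest side length $\ell$, let
$w_B:=\lfloor\epsilon\log_2\ell\rfloor$ and
$m_B:=\lfloor\ell/2^{w_B}\rfloor\geq1$.
Choose in $B$ a channel of order $m_B$ all of whose coordinate values have
class $w_B$.
Since $\ell=\Theta(|B|^{1/d})$, we have
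\begin{equation}
\label{eq:Channel}
w_B=\frac{\epsilon}{d}\log_2|B|+O(1)
\quad\text{and}\quad
m_B=\Theta\bigl(|B|^{(1-\epsilon)/d}\bigr).
\end{equation}

\subsubsection*{Step 4---Links}
For a box $B$ with children $B_1$ and $B_2$, let
$E_B:=\partial U_{B_1}\cup\partial U_{B_2}$.
For a leaf $B$, let $E_B:=\partial U_B$.
In both cases $\partial U_B\subseteq E_B$, and
$|E_B|\leq2K\Delta|B|^\alpha$ because the sets are light.

We number each $E_B$ by $0,\ldots,|E_B|-1$, going down the tree.
The \emph{port of $e$ in $B$} is the port of the channel of $B$ that bears the
number of $e$ in $E_B$.
Number $E_M$ arbitrarily.
Suppose that $E_B$ has been numbered and that $B'$ is a child of $B$.
Apply Lemma~\ref{lm:Sort} to the channels of $B$ and $B'$, taking as items the
edges of $\partial U_{B'}\subseteq E_B$.
This numbers $\partial U_{B'}$, and the other edges of $E_{B'}$ receive the
remaining numbers in any order.
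It also gives, for each $e\in\partial U_{B'}$, a path inside $B$ from the port
of $e$ in $B$ to the port of $e$ in $B'$.
We call this path a \emph{link of $e$ from $B$ to $B'$}.

By (\ref{eq:Channel}), we have $m_B/m_{B'}=O(1)$, and in Lemma~\ref{lm:Sort} we
may take
\[
L=\left\lceil\frac{2K\Delta|B|^\alpha}{m_B^{d-1}}\right\rceil
 =O(\Delta|B|^\gamma).
\]
Hence
\begin{equation}
\label{eq:OneBox}
\text{the links from $B$ to its children have edge-congestion }
O(\Delta|B|^\gamma).
\end{equation}

\subsection*{Correctness and Dilation}
Let $e=(u,v)$ be an edge of $G$, and let $B^\ast$ be the smallest box such that
$U_{B^\ast}$ contains the home of $e$.
It is not a leaf, because the home has at least two nodes.
Every box $B'$ strictly below $B^\ast$ that contains $\phi(u)$ satisfies
$e\in\partial U_{B'}$.
So the links of $e$ along these boxes form a walk from the port of $e$ in
$B^\ast$ to the port of $e$ in the leaf $\{\phi(u)\}$, which is $\phi(u)$
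itself.
In the same way, links of $e$ lead from the port of $e$ in $B^\ast$ to
$\phi(v)$.
We route $e$ on any path from $\phi(u)$ to $\phi(v)$ contained in the union of
these two walks.
Discarding the dummy nodes, we have an embedding of $G$.

A link from $B$ has length at most $d\mu|B|^{1/d}$.
The dilation is therefore at most
\[
2d\mu\sum_{t\geq0}\bigl((2/3)^t\cdot2N\bigr)^{1/d}=O(dN^{1/d}).
\]

\subsection*{Edge-Congestion}
Fix an edge $f$ of $M$.
It suffices to count the links that contain $f$.
A link from $B$ can contain $f$ only if $B$ contains both ends of $f$.
Such boxes form a chain, in which the first has fewer than $2N$ nodes and each
of the others has at most $2/3$ as many nodes as its predecessor.
We add up (\ref{eq:OneBox}) along this chain.

If $d<1/(1-\alpha)$, then $\gamma>0$.
The sum is dominated by a geometric series and is
$O(\Delta N^\gamma)=O(\Delta N^{\alpha-1+\frac1d})$.

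If $d=1/(1-\alpha)$, then $\gamma=0$.
The chain has $O(\log N)$ boxes, so the sum is $O(\Delta\log N)$.

If $d>1/(1-\alpha)$, then $\gamma=0$ and $\epsilon>0$.
Since $d\geq2$, the two ends of $f$ agree in some coordinate; let $c$ be its
value.
Suppose that a link from $B$ to a child $B'$ contains $f$.
By (\ref{eq:Line}), $c$ is a coordinate of one of the two ports joined by the
link, so $c$ has class $w_B$ or $w_{B'}$.
By (\ref{eq:Channel}), both of these numbers equal
$\frac{\epsilon}{d}\log_2|B|+O(1)$.
As $c$ has only two classes, $\log_2|B|$ lies in one of two intervals of length
$O(1)$ determined by $c$.
This holds for only $O(1)$ boxes of the chain, so the sum is $O(\Delta)$.

This completes the proof of Theorem~\ref{th:Main}.\eop

\section{Concluding Remarks}
Once the recursive separators of $G$ are given, the construction only scans
cyclic orders and sorts lists.
It is deterministic and runs in polynomial time.
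Lemma~\ref{lm:Split} can also be used on its own.
Applied repeatedly with $n_1=\lceil n/2\rceil$, it yields a decomposition tree
of exact bisections with expansion $O(\Delta n^\alpha)$ for every $0<\alpha<1$.

We have treated $d$ as a constant, as Theorem~\ref{th:Main} does, and our
hidden constants grow exponentially with $d$.
The intermediate Theorem~3 of~\cite{Ma15} states bounds with an explicit
polynomial dependence on $d$, which we have not tried to reproduce.
Whether the optimal edge-congestion of an individual guest can be approximated
more closely when $d\leq1/(1-\alpha)$, a question raised in~\cite{Ma15}, is not
addressed by our argument.

\end{document}
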